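\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}

\begin{document}

\title{Which automatic sets are additive bases? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Hare, and Shallit proved that a $k$-automatic set is an asymptotic
additive basis exactly when it is non-sparse and has greatest common divisor
$1$. We give a short, self-contained proof that uses only integer arithmetic.
It also improves their bounds: if such a set is accepted by an automaton with
$m$ states, then every $n\ge k^{4m}$ is a sum of at most $k^{6m}$ of its
elements.
\end{abstract}

\maketitle

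\section{Introduction}

Much of additive number theory asks whether the natural numbers can be
obtained by adding boundedly many elements of a given set
$S\subseteq\N=\{0,1,2,\ldots\}$. We call $S$ an \emph{additive basis} if this
is possible for all natural numbers, and an \emph{asymptotic additive basis}
if it is possible for all but finitely many. The squares, the higher powers,
and the primes are the classical examples \cite{Nathanson}.

For sets described by finite automata the question has a complete answer. A
set $S$ is \emph{$k$-automatic} if a deterministic finite automaton (DFA)
recognizes the base-$k$ expansions of its elements \cite{AS}. It is
\emph{sparse} if its counting function $\pi_S(x)=\#\{n\in S: n\le x\}$ is
$O((\log x)^d)$ for some $d$. We give a new proof of the following theorem.

\begin{theorem}\label{thm:intro}
Let $k\ge2$, and let $S\subseteq\N$ be a $k$-automatic set accepted by a DFA
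with $m$ states. Then $S$ is an asymptotic additive basis if and only if $S$
is non-sparse and $\gcd(S)=1$. In that case every integer $n\ge M$ is a sum of
at most $N$ elements of $S$, where
\[
M=k^{4m}\qquad\text{and}\qquad N=k^{6m}.
\]
\end{theorem}

This is due to Bell, Hare, and Shallit \cite[Theorems 1.1 and 4.1]{BHS}, with
the larger constants $M=3k^{16m+5}$ and $N=5k^{16m+3}$. Their proof, the only
earlier one we know, starts by finding in $S$ all numbers whose expansions lie
in a language $u\{y,z\}^*v$. It passes from this language to a real Cantor
set, applies a theorem of Cabrelli, Hare, and Molter \cite{CHM} on sums of
such sets, and returns to the integers by approximation, which yields a sumset
with bounded gaps. The gaps are filled using small elements of $S$ and a bound
of Borosh and Treybig \cite{BT} for linear Diophantine equations.

We keep their starting point, and their use of small elements with greatest
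common divisor $1$, and we give shorter proofs of both facts. The rest is
replaced by an exact construction. To represent $n$, we overshoot it with
copies of the single number whose expansion is $uz^\ell v$, and then remove
the excess by changing some blocks $z$ to $y$. This works for all large
multiples of a fixed integer, and the pigeonhole principle supplies the other
residue classes. There are no Cantor sets and no approximation errors, and the
proof relies on no cited result.

Sharing out each digit among several summands is an old device; it appears,
for instance, in \cite[Example 6.1]{BHS}. Bell, Lidbetter, and Shallit
\cite{BLS} and Kuriyama \cite{Kuriyama} use it to treat particular sets by
induction, starting from an interval checked by computer. We need no starting
interval, because we let the number of summands vary with $n$. Related
arguments for binary powers, combining digit constructions with a Frobenius
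number, are given by Kane, Sanna, and Shallit \cite{KSS}.

Section~\ref{sec:basics} fixes notation and finds the words $u,y,z,v$.
Section~\ref{sec:blocks} contains the construction. In Section~\ref{sec:main}
we prove a slightly stronger form of Theorem~\ref{thm:intro}, in which the two
hypotheses play separate roles. Section~\ref{sec:algorithm} recovers the
algorithmic result of \cite{BHS}, and Section~\ref{sec:examples} gives
examples.

\section{Basics}\label{sec:basics}

Words are taken over $\Sigma_k=\{0,1,\ldots,k-1\}$ and are written with the
most significant digit on the left. We write $|w|$ for the length of $w$ and
$[w]$ for its value in base $k$, so that
\[
[ww']=k^{|w'|}[w]+[w'].
\]
The \emph{canonical expansion} of $n$ is the word of value $n$ with no leading
zero. The language $u\{y,z\}^*v$ consists of the words $uw_1\cdots w_\ell v$
with $\ell\ge0$ and all $w_i\in\{y,z\}$. For $T\subseteq\N$, let
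$\langle T\rangle$ be the set of all finite sums of elements of $T$. Summands
may be repeated, and the empty sum is $0$.

As in \cite{BHS}, a DFA reads a word from right to left. We say that a DFA
with language $L$ \emph{accepts} $S$ if $L$ contains the canonical expansion
of every element of $S$, and $[w]\in S$ for every $w\in L$. Thus expansions
with leading zeros may be either allowed or forbidden.\footnote{One could also
ask only that the DFA answer correctly on canonical expansions. Recording
whether the last digit read was $0$ turns such a DFA into one of ours with at
most $2m$ states. The resulting constants $M=k^{8m}$ and $N=k^{12m}$ are still
smaller than those of \cite{BHS}.}

The first lemma is a quantitative form of the standard criterion for
exponential growth of a regular language; see \cite{GKRS} and
\cite[Lemma 2.4]{BHS}.

\begin{lemma}\label{lem:loops}
Let $S$ be a non-sparse set accepted by a DFA with $m$ states and language
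$L$. Then $u\{y,z\}^*v\subseteq L$ for some words with $|u|,|v|<m$,
$|y|=|z|\le 2m$, and $[y]<[z]$.
\end{lemma}

\begin{proof}
Delete the states that lie on no accepting path. Call a transition
\emph{cyclic} if it lies on a cycle. A path that leaves a state by a
non-cyclic transition never returns to that state, so every path has at most
$m$ non-cyclic transitions.

Suppose that at most one cyclic transition leaves each state. Then an
accepting path of length $n$ is determined by the positions and labels of its
non-cyclic transitions. So $L$ has at most $(kn+1)^m$ words of length $n$, and
$\pi_S(x)=O((\log x)^{m+1})$, a contradiction.

Hence two cyclic transitions, with different labels, leave some state $q$.
Complete each to a cycle of length at most $m$. Following both cycles, in the
two possible orders, gives two paths from $q$ to $q$ of the same length, at
most $2m$. Their labels differ in the first digit read, so we may name them
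$y$ and $z$ with $[y]<[z]$. Let $v$ label a shortest path from the initial
state to $q$, and let $u$ label a shortest path from $q$ to a final state.
\end{proof}

\begin{remark}
We obtain $2m$, rather than the $3m-1$ of \cite{BHS}, by basing the cycles at
the state where they separate. The example attaining $3m-1$ in
\cite[Remark 2.5]{BHS} bases them at a different state.
\end{remark}

\section{Sums of numbers built from two blocks}\label{sec:blocks}

Fix words $u,y,z,v$ with $|y|=|z|$ and $[y]<[z]$, and put
\begin{equation}\label{eq:constants}
b=k^{|z|},\qquad B=k^{|uzv|},\qquad D=[uzv]-[uyv],\qquad
a_\ell=[uz^\ell v]\quad(\ell\ge1).
\end{equation}
Note that $1\le D\le a_1<B$. The following lemma is the main step.

\begin{lemma}\label{lem:blocks}
Every multiple $n$ of $D$ with $n\ge Ba_1$ is a sum of fewer than $(b+2)B$
numbers $[w]$ with $w\in u\{y,z\}^*v$.
\end{lemma}

\begin{proof}
Since $[uz^{\ell+1}]=b[uz^\ell]+[z]$ and $0<[z]\le[uz^\ell]$, we have
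$a_\ell<a_{\ell+1}\le(b+1)a_\ell$. Choose $\ell\ge1$ with
$Ba_\ell\le n<Ba_{\ell+1}$, and let $h$ be the least multiple of $D$ with
$h\ge n/a_\ell$. Then
\[
B\le h<(b+1)B+D<(b+2)B.
\]
The excess $ha_\ell-n$ is a multiple of $D$ lying in $[0,Da_\ell)$, so it
equals $Dr$ for an integer $r$ with $0\le r<a_\ell$. Counting digits gives
$a_\ell<Bb^{\ell-1}$. We can therefore write
\[
r=e_0+e_1b+\cdots+e_{\ell-1}b^{\ell-1}\qquad\text{with } 0\le e_i<B\le h,
\]
by taking $e_{\ell-1}=\lfloor r/b^{\ell-1}\rfloor$ and expanding the remainder
in base $b\le B$.

Now write down $h$ copies of the word $uz^\ell v$, and number the blocks $z$
in each copy $0,\ldots,\ell-1$ from the right. Changing block $i$ of one copy
to $y$ lowers its value by $k^{|v|}b^i([z]-[y])=Db^i$. For each $i$, make this
change in $e_i$ of the copies. The $h$ resulting words lie in $u\{y,z\}^*v$,
and their values add up to $ha_\ell-Dr=n$.
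\end{proof}

\section{The main result}\label{sec:main}

Non-sparseness alone bounds the number of summands, and the condition
$\gcd(S)=1$ alone gives the threshold.

\begin{theorem}\label{thm:main}
Let $S\subseteq\N$ be accepted in base $k\ge2$ by a DFA with $m$ states.
\begin{itemize}
\item[(a)] If $S$ is non-sparse, then every element of $\langle S\rangle$ is a
sum of at most $k^{6m}$ elements of $S$.
\item[(b)] If $\gcd(S)=1$, then $\langle S\rangle$ contains every integer
$n\ge k^{4m}$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:intro} follows. Parts (a) and (b) give sufficiency, with the
stated constants. For necessity, suppose that every large integer is a sum of
at most $j$ elements of $S$. Then $\gcd(S)$ divides every large integer, so it
is $1$. Also, at most $(\pi_S(x)+1)^j$ integers up to $x$ are such sums, and
this would be $o(x)$ if $S$ were sparse.

By (a) and the same count, $S$ is an additive basis if and only if it is
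non-sparse and contains $1$, and then $k^{6m}$ summands suffice for every
natural number.
\end{remark}

The proof of Theorem~\ref{thm:main} uses two more lemmas. The first is a
familiar form of the pigeonhole principle.

\begin{lemma}\label{lem:pigeon}
Let $T\subseteq\N$ and $d\ge1$. Every $n\in\langle T\rangle$ can be written as
$\sigma+n'$, where $\sigma$ is a sum of fewer than $d$ elements of $T$, and
$n'\in\langle T\rangle$ is a multiple of $d$.
\end{lemma}

\begin{proof}
Write $n$ as a sum of elements of $T$. If there are at least $d$ terms, then
two partial sums, counting the empty one, agree modulo $d$. Set aside the
terms between them, and repeat until fewer than $d$ terms remain. Let $n'$ be
the total set aside.
\end{proof}

The second is needed only for (b). It slightly sharpens
\cite[Lemma 4.5]{BHS}.

\begin{lemma}\label{lem:gcd}
If $S$ is accepted by a DFA with $m$ states, then every element of $S$ is an
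integer linear combination of elements of $S$ that are less than $k^{2m}$.
\end{lemma}

\begin{proof}
We prove the claim for $[w]$ by induction on the length of the accepted word
$w$. It is trivial if $|w|<2m$. Otherwise the path of $w$ visits some state
three times. So $w=pxx's$, where the nonempty words $x$ and $x'$ both lead
from that state to itself. The shorter words $ps$, $pxs$, and $px's$ are then
accepted, and the induction is completed by the identity
\[
[pxx's]-[px's]=k^{|x's|}\bigl([px]-[p]\bigr)=k^{|x'|}\bigl([pxs]-[ps]\bigr).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take $u,y,z,v$ from Lemma~\ref{lem:loops}. In the notation
\eqref{eq:constants} we have $b\le k^{2m}$ and $B\le k^{4m-2}$. Given
$n\in\langle S\rangle$, apply Lemma~\ref{lem:pigeon} with $d=D$ to write
$n=\sigma+n'$. Here $\sigma$ has fewer than $B$ summands, and
$n'\in\langle S\rangle$ is a multiple of $D$.

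If $n'\ge Ba_1$, then $n'$ is a sum of fewer than $(b+2)B$ elements of $S$, by
Lemma~\ref{lem:blocks}. If $n'<Ba_1$, then Lemma~\ref{lem:pigeon} with $d=a_1$
writes $n'$ as a sum of fewer than $a_1<B$ elements of $S$ together with fewer
than $B$ copies of $a_1\in S$. In both cases the number of summands used for
$n$ is less than
\[
(b+3)B\le(k^{2m}+3)k^{4m-2}<k^{6m}.
\]

(b) By Lemma~\ref{lem:gcd}, the set $T=S\cap[0,k^{2m})$ has $\gcd(T)=1$. Fix a
positive $d\in T$, and let $n\ge k^{4m}$. Write $n$ as an integer linear
combination of elements of $T$, and reduce the coefficients modulo $d$. This
gives an element of $\langle T\rangle$ congruent to $n$ modulo $d$. By
Lemma~\ref{lem:pigeon}, some sum $\sigma$ of fewer than $d$ elements of $T$ is
also congruent to $n$. Since $\sigma<dk^{2m}<n$, we obtain $n$ by adding
copies of $d$ to $\sigma$.
\end{proof}

\section{An algorithm}\label{sec:algorithm}

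The proof of Theorem~\ref{thm:intro} is now complete. Bell, Hare, and Shallit
also show that its conditions are decidable, and that the least $N$ and the
corresponding least $M$ are computable \cite[Theorem 1.2]{BHS}. We explain
briefly how this follows.

Our lemmas give direct tests for the two conditions. By Lemma~\ref{lem:gcd},
$\gcd(S)$ is the greatest common divisor of the finite set
$S\cap[0,k^{2m})$. The set $S$ is non-sparse exactly when two cyclic
transitions leave some state on an accepting path. One direction was shown in
the proof of Lemma~\ref{lem:loops}. Conversely, such a state yields words
$u,y,z,v$ as in that proof, and hence $2^\ell$ elements of $S$ below
$k^{|uv|+\ell|z|}$ for every $\ell$.

For the optimal constants we argue as in \cite{BHS}. By the
B\"uchi--Bruy\`ere theorem \cite{BHMV}, a subset of $\N$ defined by a
first-order formula using addition and membership in $S$ is $k$-automatic, and
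a DFA for its canonical expansions can be computed. This applies to the set
$E_j$ of natural numbers that are not sums of at most $j$ elements of $S$. If
$S$ passes both tests, compute these automata for $j=1,2,\ldots$ until one has
a finite language, which happens for some $j\le k^{6m}$. This $j$ is the least
$N$. The corresponding least $M$ is $1+\max E_j$, or $0$ if $E_j$ is empty.

\section{Examples}\label{sec:examples}

The first example carries out the construction. The second shows that $M$ and
$N$ must be allowed to grow exponentially with $m$; compare
\cite[Remark 4.3]{BHS}.

\begin{example}
Let $S$ be the set of numbers with an even number of ones in base $2$. Take
$u$ and $v$ empty, $y=00$, and $z=11$, so that $b=B=4$, $D=3$, and
$a_\ell=4^\ell-1$. To represent $2026$, we first subtract $10\in S$, which
leaves $2016$, a multiple of $3$. The proof of Lemma~\ref{lem:blocks} then
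gives $\ell=4$ and $h=9$. The excess is $9\cdot255-2016=3\cdot93$, and $93$ is
written $1131$ in base $4$. So, among nine copies of $11\,11\,11\,11$, we may
change one to $00\,00\,00\,00$ and two to $11\,11\,00\,11$. This gives
\[
2026=10+0+2\cdot243+6\cdot255.
\]
\end{example}

\begin{example}
Let $j\ge1$, and allow leading zeros. The set consisting of $1$ and the
multiples of $k^j$ is accepted by a DFA with $j+3$ states, and every
$n\equiv-1\pmod{k^j}$ needs at least $k^j-1$ summands. The set of integers
$n\ge k^j$ is accepted by a DFA with $j+2$ states, and $k^j-1$ is not a sum of
its elements. Both sets satisfy the conditions of Theorem~\ref{thm:intro}. So
for $m\ge4$, no constants smaller than $N=k^{m-3}-1$ and $M=k^{m-2}$ can hold
in general.
\end{example}

\end{document}
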